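\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,mathrsfs,enumerate}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\BB}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathscr D}
\newcommand{\HH}{\mathscr H}
\newcommand{\II}{\mathscr I}

\newtheorem{te}{Theorem}
\newtheorem*{mainte}{Main theorem}
\newtheorem*{finite}{Finiteness principle}
\newtheorem{pr}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{co}[te]{Corollary}

\title[Extension of restrictions without loss of derivatives]{Extension operators without loss of derivatives for restrictions to arbitrary compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CC^m(K)$ be the space of restrictions of $\CC^m$-functions to a compact set $K\subseteq\R^d$. By a theorem of Fefferman there is, for each fixed $m$, a continuous linear extension operator $\CC^m(K)\to\CC^m(\R^d)$. We determine all $K$ for which a single operator $E$ serves for every order, so that
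\[
\|E(F|_K)\|_{\CC^m(\R^d)}\le C_m\|F\|_{\CC^m(\R^d)}\quad\text{for all } m\in\N_0 .
\]
This happens precisely if blowing up $K$ creates no new algebraic equations. On the line the condition becomes an elementary metric one. In higher dimensions it is preserved by taking cones, and it holds for polyhedra and for the nodal sets of Laplace eigenfunctions on closed smooth manifolds.
\end{abstract}

\maketitle

\section{The main result}

Whitney's extension problem has two forms. In the first, all derivatives of a function are prescribed on a compact set $K\subseteq\R^d$. In the second only the values are given, and one deals with the spaces $\CC^m(K)=\{F|_K: F\in\CC^m(\R^d)\}$. For a fixed finite order, continuous linear extension operators always exist. Whitney \cite{Wh} proved this for the first form in 1934, and Fefferman \cite{Fe2} for the second in 2007. Both operators depend on the order. For the first form, Frerick, Jord\'a, and Wengenroth \cite{FJW1} found the sets for which this dependence can be avoided. These sets are so thick that the values of a function determine its derivatives.

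Here we solve the problem in its second form, where an extension operator has to supply the missing derivatives, consistently for all orders. We say that $K$ has an {\em extension operator without loss of derivatives} if one linear map is a continuous extension operator $\CC^m(K)\to\CC^m(\R^d)$ for every $m\in\N_0$. A {\em blow-up} $K_j\to A$ of $K$ is a sequence
\[
K_j=r_j^{-1}(K-x_j)\quad\text{with } x_j\in K,\ r_j\in(0,1],\ r_j\to0,
\]
together with a closed set $A$ such that $\dist(\cdot,K_j)\to\dist(\cdot,A)$ locally uniformly.

\begin{mainte}
A compact set $K\subseteq\R^d$ has an extension operator without loss of derivatives if and only if, for every blow-up $K_j\to A$, each polynomial vanishing on $A$ is the limit in $\CC^\infty(\R^d)$ of functions $g_j$ vanishing on $K_j$.
\end{mainte}

The sets of \cite{FJW1} satisfy this condition for the trivial reason that no non-zero polynomial vanishes on any of their blow-ups. Equivalent conditions, one of which involves polynomials only, are given in the next section.

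\section{Introduction}

All functions are real valued. We write $B(x,r)$ for closed balls, $B_r=B(0,r)$, $\|\cdot\|_A$ for the uniform norm on a set $A$, and $\P_m$ for the polynomials of degree at most $m$. For $0<r\le1$ we put
\[
\|F\|_{m,r}=\max_{|\alpha|\le m} r^{|\alpha|}\|\partial^\alpha F\|_{L^\infty(\R^d)}\quad\text{and}\quad \|F\|_m=\|F\|_{m,1}.
\]
After multiplication with a cut-off function, an extension operator without loss of derivatives is a linear map $E:\CC(K)\to\CC(\R^d)$ with $E(f)|_K=f$ and
\begin{equation}\label{noloss}
E(F|_K)\in\CC^m(\R^d),\quad \|E(F|_K)\|_m\le C_m\|F\|_m
\end{equation}
for all $m\in\N_0$ and $F\in\CC^m(\R^d)$. It is then also a continuous extension operator for $\CC^\infty(K)$ and, by real interpolation, for the restrictions of all H\"older--Zygmund spaces of positive order. Its existence implies $\CC^\infty(K)=\bigcap_m\CC^m(K)$, which is false for general $K$ \cite{Pa}.

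The classical operators of this kind are those of Seeley \cite{Se} for half spaces and of Stein \cite{St} for Lipschitz domains. The theorem of \cite{FJW1} provides one whenever $K$ satisfies the local Markov inequality of Jonsson, Sj\"ogren, and Wallin \cite{JSW}. For sets on which the values do not determine the derivatives, the literature is mainly concerned with continuous linear extension operators for $\CC^\infty(K)$, with any loss allowed. Bierstone and Milman \cite{BM} obtained such operators for semicoherent subanalytic sets, and Fefferman and Ricci \cite{FR} for null sequences of polynomial decay and for the corresponding fans of half-lines in the plane. Further subsets of the line were treated by Vogt \cite{Vo} and by Frerick, Jord\'a, and Wengenroth \cite{FJW2}. We do not consider operators with loss in this article.

The link between geometry and linear operators will be a non-linear property concerning only two orders at a time. For $n\in\N$ let $W^n=W^{n,\infty}(\R^d)$, and for a function $f$ on a closed set $A$ let
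\[
|f|^A_{n,r}=\inf\{\|F\|_{n,r}: F\in W^n,\ F=f\text{ on }A\}.
\]
We say that $A$ satisfies the {\em simultaneous extension inequality} (SE) with constants $(c_n)_{n\in\N}$ if
\[
|F|^A_{n,r}\le c_n\big(\|F\|_A+(r/s)^n\|F\|_{n,s}\big)\quad\text{for all } n\in\N,\ F\in W^n,\ 0<r\le s\le 1 .
\]
Because of $\|F\|_n\le s^{-n}\|F\|_{n,s}$ it is enough to require this for $s=1$. The choice $r^n=\|F\|_A/\|F\|_n$ shows what it means: $F|_A$ has an extension which is optimal, up to a constant, for $\|\cdot\|_0$ and $\|\cdot\|_n$ at the same time. If $A$ satisfies (SE), then so do all sets $tA-z$ with $t\ge1$ and $z\in\R^d$, with the same constants.

\begin{te}\label{equiv}
For a compact set $K\subseteq\R^d$ the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $K$ has an extension operator without loss of derivatives.
\item For every blow-up $K_j\to A$, each $g\in\CC^\infty(\R^d)$ vanishing on $A$ is the limit in $\CC^\infty(\R^d)$ of functions $g_j$ vanishing on $K_j$.
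\item For every blow-up $K_j\to A$, every $n\in\N$, and every $P\in\P_{n-1}$ vanishing on $A$ there are a constant $C$ and, along a subsequence, $P_j\in\P_{n-1}$ with $P_j\to P$ and $|P_j(y)|\le C|y|^n$ for all $y\in K_j$.
\item $K$ satisfies {\rm (SE)}.
\end{enumerate}
\end{te}

Condition (c) says that an algebraic hypersurface containing $A$ is a limit of hypersurfaces which osculate $K_j$ at the origin to any prescribed order. If smooth functions $g_j$ vanishing on $K_j$ converge with all derivatives to $P$, even if only near $0$, then their Taylor polynomials of degree $n-1$ at $0$ are as required in (c). The condition of the main theorem thus lies between (b) and (c), and the main theorem follows from theorem \ref{equiv}.

In concrete cases the criterion can be decided in a few lines. We give three applications.

\begin{co}\label{line}
A compact set $K\subseteq\R$ has an extension operator without loss of derivatives if and only if there is $\varrho>0$ such that, for all $x\in K$ and $r\in(0,1]$, the set $K\cap B(x,r)$ either equals $\{x\}$ or has diameter at least $\varrho r$.
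\end{co}

For example, $\{0\}\cup\{a_k:k\ge2\}$ has such an operator for $a_k=k^{-\alpha}$ with $\alpha>0$, for $a_k=e^{-k}$, and for $a_k=1/\log k$. For $a_k=e^{-k^2}$ it has none, although there is an extension operator for $\CC^\infty(K)$ by \cite{FJW2}.

\begin{co}\label{cones}
If $K\subseteq\R^d$ has an extension operator without loss of derivatives, then so does the cone $\{(tx,t):x\in K,\ 0\le t\le1\}\subseteq\R^{d+1}$. Moreover, every finite union of compact convex polytopes, of arbitrary dimensions, has such an operator.
\end{co}

In particular, no derivatives need to be lost for truncated fans with slopes $k^{-\alpha}$ as in \cite{FR}. The next sets are in general neither thick nor subanalytic.

\begin{co}\label{nodal}
Let $X\subseteq\R^d$ be a compact connected $\CC^\infty$-submanifold without boundary, and let $u\not\equiv0$ solve a homogeneous linear elliptic equation of second order with real $\CC^\infty$-coefficients on $X$. Then $\{x\in X:u(x)=0\}$ has an extension operator without loss of derivatives.
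\end{co}

On the other hand, the cusp $\{(t^2,t^3):|t|\le1\}$ fails the test. The polynomial $y_2$ vanishes on its blow-up at the origin, whereas every smooth function vanishing on the cusp has gradient $0$ there.

\medskip
Most of the work is in the implication (d)$\Rightarrow$(a). In section 3 we build the operator from certain atoms, and in section 4 we obtain these atoms as superpositions of Gaussians centered on $K$. Section 5 contains the implications (a)$\Rightarrow$(b) and (c)$\Rightarrow$(d). The latter uses Fefferman's finiteness principle \cite{Fe1}, the only deep result quoted in the proof of theorem \ref{equiv}. The corollaries are proved in section 6.

\section{Construction of the extension operator}

The extension of $F|_K$ will be a series $\sum_j v_j$ in which $v_j$ varies on the scale $2^{-j}$ and has size $O(2^{-jm}\|F\|_m)$ for every $m$. Then the $m$-th derivatives of each term are bounded by a multiple of $\|F\|_m$, but those of the sum need not be. To control them we choose $v_j$ almost orthogonal to the equations which $K$ satisfies on the scale $2^{-j}$. Let us make this precise.

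We endow $\P_m$ with the scalar product $\langle P,Q\rangle=\sum_\alpha\partial^\alpha P(0)\partial^\alpha Q(0)/\alpha!$ and its norm $\|P\|$. The orthogonal projection onto the homogeneous polynomials of degree $k$ is denoted by $H_k$, and $T_x^mg(y)=\sum_{|\alpha|\le m}\partial^\alpha g(x)y^\alpha/\alpha!$. For a closed set $A$ containing $0$,
\[
q_A(P)=\inf\{c\ge0: |P(y)|\le c|y|^{m+1}\text{ for all }y\in A\}
\]
is a seminorm on $\P_m$ which may take the value $\infty$. Taylor's theorem gives
\begin{equation}\label{taylor}
q_A(T_0^mg)\le C\max_{|\alpha|\le m+1}\|\partial^\alpha g\|_{B_1}\quad\text{if $g$ is smooth and $g=0$ on $A\cap B_1$},
\end{equation}
where $C$ depends only on $m$ and $d$. Given $\eps>0$, we call an orthogonal projection $\pi$ in $\P_m$ {\em $\eps$-adapted to $A$} if, for all $P\in\P_m$ and $k\le m$,
\begin{align}
q_A(\pi P)&\le\eps\|P\|, \tag{A1}\\
\|P-\pi P\|&\le\eps(\|P\|+q_A(P)), \tag{A2}\\
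\|\pi H_k-H_k\pi\|&\le\eps. \tag{A3}
\end{align}

For a positive sequence $b=(b_n)_{n\in\N}$ and a closed set $A$, let $X_b(A)$ be the space of all $f:A\to\R$ which vanish outside $B_1$ and have finite norm $\sup_n|f|^A_{n,1}/b_n$. The following proposition will be proved in section 4.

\begin{pr}\label{atoms}
Let $A$ satisfy {\rm (SE)} with constants $(c_n)$. There are linear functionals $\ell_\nu$ on $X_b(A)$ and functions $a_\nu\in\DD(B_5)$, $\nu\in\N$, such that for all $m\in\N_0$
\begin{enumerate}[\rm (i)]
\item $\sum_\nu\|\ell_\nu\|\le1$ and $\|a_\nu\|_m\le C_m$,
\item $f=\sum_\nu\ell_\nu(f)a_\nu$ on $A$ for all $f\in X_b(A)$,
\item $\|\pi T^m_xa_\nu\|\le C_m\eps$ whenever $x\in A$ and $\pi$ is $\eps$-adapted to $A-x$.
\end{enumerate}
The constants $C_m$ depend only on $m$, $d$, $(b_n)$, and $(c_n)$.
\end{pr}

We need two lemmas to make use of this. The first provides adapted projections for an arbitrary set. It rests on the fact that the picture at a fixed point changes only at boundedly many scales. This idea underlies Fefferman's induction in \cite{Fe1} and appears in a semialgebraic form in the work of Carruth, Frei-Pearson, Israel, and Klartag \cite{CFIK}.

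\begin{lem}\label{proj}
For every closed set $A$ containing $0$ and all $m,J\in\N_0$ there are orthogonal projections $\pi_0,\ldots,\pi_J$ in $\P_m$ such that $\pi_j$ is $\eps_j$-adapted to $2^jA$ and
\[
\sum_{j\le J}\eps_j+\sum_{j<J}\|\pi_{j+1}-\pi_j\|\le C,
\]
where $C$ depends only on $m$ and $d$.
\end{lem}

\begin{proof}
The operator $\delta P(y)=2^{-m-1}P(2y)$ on $\P_m$ is self-adjoint with norm $1/2$, and $q_j=q_{2^jA}$ equals $q_A\circ\delta^j$. Let $D(j)$ be the largest dimension of a subspace on which $q_j\le\|\cdot\|$. If $V$ is such a subspace and $i\ge0$, then
\begin{equation}\label{decay}
q_{j+i}(P)=q_j(\delta^iP)\le2^{-i}\|P\|\quad\text{for }P\in\delta^{-i}V .
\end{equation}
Hence $D$ is increasing, and $\{0,\ldots,J\}$ splits into at most $1+\dim\P_m$ intervals on which $D$ is constant. It suffices to treat one such interval $\{j_0,\ldots,j_1\}$. We take a subspace $V$ realizing $D(j_0)$ and let $\pi_j$ be the orthogonal projection onto $V_j=\delta^{j_0-j}V$. By (\ref{decay}), condition (A1) holds with $2^{j_0-j}$.

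For $j=j_0$, condition (A2) holds with the constant $1$. Let $j>j_0$, $q_j(P)<\infty$, and $R=P-\pi_jP\neq0$. The dimension of $\delta^{j-j_1}(V_j+\R R)$ exceeds $D(j_1)$, so there is $Q=v+tR$ with $v\in V_j$ and
\[
q_j(Q)=q_{j_1}(\delta^{j-j_1}Q)>\|\delta^{j-j_1}Q\|\ge2^{j_1-j}\|Q\|.
\]
Since $q_j(v)\le\|v\|/2\le\|Q\|/2$, we get $|t|q_j(R)>2^{j_1-j-1}\|Q\|\ge2^{j_1-j-1}|t|\|R\|$. In particular $t\ne0$, and
\[
\|R\|\le2^{j-j_1+1}q_j(R)\le2^{j-j_1+1}(q_j(P)+\|P\|).
\]

Finally, the matrix entries of the orthogonal projection onto the space $\{P(t\,\cdot):P\in V\}$, with respect to an orthonormal basis of $\P_m$, are rational functions of $t>0$. Their modulus is at most $1$, and their degrees are bounded in terms of $m$ and $d$. So they have boundedly many intervals of monotonicity and therefore uniformly bounded variation. If $\pi_j'$ is the orthogonal projection onto $\delta^{-1}V_j$, we obtain $\sum_j\|\pi_j'-\pi_j\|\le C$, and $\pi_j'=\pi_{j+1}$ for $j<j_1$. The identity $(1-\pi_j)\delta^{-1}\pi_j=(\pi_j'-\pi_j)\delta^{-1}\pi_j$ and its adjoint give
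\[
\|\pi_j\delta^{-1}-\delta^{-1}\pi_j\|\le C\|\pi'_j-\pi_j\|.
\]
Each $H_k$ is a polynomial in $\delta^{-1}$. Hence $\pi_j$ is $\eps_j$-adapted to $2^jA$ with $\eps_j=2^{j_0-j}+2^{j-j_1+1}+C\|\pi_j'-\pi_j\|$.
\end{proof}

Fix a real Schwartz function $\psi$ whose Fourier transform is supported in $B_1$ and equals $1$ near $0$, and put $\psi_t=t^{-d}\psi(\cdot/t)$. We will use the standard inequalities of Jackson and Bernstein,
\begin{equation}\label{JB}
\|F-\psi_t*F\|_0\le C_nt^n\max_{|\alpha|=n}\|\partial^\alpha F\|_0
\quad\text{and}\quad \|G\|_{n,t}\le C_n\|G\|_0,
\end{equation}
the second one for $G$ with Fourier transform supported in $B_{1/t}$. Let $\BB$ be the space of smooth functions all of whose derivatives are bounded, and $\II=\{F\in\BB:F|_K=0\}$. For $F\in\BB$ we write $F_j=\psi_{2^{-j}}*F$ if $j\ge0$ and $F_j=0$ if $j<0$.

We also fix a lattice $Z\subseteq\R^d$ and $\varphi\in\DD(B_1)$ with $\sum_{z\in Z}\varphi(\cdot-z)=1$. For $j\in\N_0$ let $Z_j$ be the set of $z\in Z$ for which $A_{j,z}=2^jK-z$ meets $B_1$. A function $G$ defined on $K$ has the pieces $G^{j,z}(y)=\varphi(y)G(2^{-j}(y+z))$, $y\in A_{j,z}$, which satisfy
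\begin{equation}\label{pieces}
G(x)=\sum_{z\in Z_j}G^{j,z}(2^jx-z)\ \text{ on }K,\qquad |G^{j,z}|^{A_{j,z}}_{n,1}\le C_n|G|^K_{n,2^{-j}}.
\end{equation}

The second lemma corrects the smoothing $F\mapsto F_j$ so that it respects the ideal $\II$. The weight $\gamma$ in its proof plays the role of the radial weight in \cite{FJW1}.

\begin{lem}\label{smooth}
If $K$ satisfies {\rm (SE)}, there are linear maps $S_j:\BB\to\BB$, $j\in\N_0$, with $S_j(\II)\subseteq\II$ and
\[
\|S_jF-F_j\|_{n,2^{-j}}\le C_nC_m2^{-jm}\|F\|_m\quad\text{for all }j,m,n\in\N_0\text{ and }F\in\BB .
\]
\end{lem}

\begin{proof}
By (\ref{JB}), the seminorms $\omega_j=\omega_j(F)=\|F-F_j\|_0$ satisfy
\begin{equation}\label{omega}
\omega_j\le C_m2^{-jm}\|F\|_m\ \ (j\in\Z),\qquad \|F_j-F_{j-1}\|_{n,2^{-j}}\le C_n(\omega_j+\omega_{j-1})\ \ (j\ge0).
\end{equation}
Let $F\in\II$, and put $\beta_n(j)=|F_j|^K_{n,2^{-j}}$ for $j\ge0$ and $\beta_n(j)=0$ for $j<0$. Given $j\ge0$ and $L\in\N$, we apply (SE) with $r=2^{-j}$ and $s=1$ to
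\[
G+\sum_{j-L<k\le j}(F_k-F_{k-1}),
\]
where $G\in W^n$ is any extension of $F_{j-L}|_K$ (and $G=0$ if $j<L$). This function equals $F_j$ on $K$, and $\|F_j\|_K\le\omega_j$ because $F\in\II$. Taking the infimum over $G$ we find constants $\kappa_n$, independent of $F$, $j$, and $L$, with
\begin{equation}\label{rec}
\beta_n(j)\le\kappa_n\Big(\sum_{l=0}^L2^{-ln}\omega_{j-l}+2^{-Ln}\beta_n(j-L)\Big).
\end{equation}
Choose $L_n\in\N$ with $2^{L_n}\ge\kappa_{n+1}$ and set $l_n=L_1+\cdots+L_{n-1}$. We define $\gamma_0=1$ and $\gamma_{l+1}=2^{1-n}\gamma_l$ for $l_n\le l<l_{n+1}$. Since $\beta_n\le\beta_{n+1}$, inequality (\ref{rec}) for $L=L_n$ gives
\[
\frac{\gamma_{l_n}}{\kappa_n}\beta_n(j)\le\sum_{l=0}^{L_n}\gamma_{l_n+l}\,\omega_{j-l}+\frac{\gamma_{l_{n+1}}}{\kappa_{n+1}}\beta_{n+1}(j-L_n).
\]
We iterate this until the argument of $\beta$ is negative. The quotients $\gamma_{l+1}/\gamma_l$ decrease to $0$, so that $\gamma_{l_n+l}\le\gamma_{l_n}\gamma_l$ and $\sum_l2^{lm}\gamma_l<\infty$ for every $m$. The seminorms $p_j(F)=\sum_{l\ge0}\gamma_l\,\omega_{j-l}(F)$ therefore satisfy
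\[
|F_j|^K_{n,2^{-j}}\le2\kappa_np_j(F)\ \text{ for }F\in\II,\qquad p_j(F)\le C_m2^{-jm}\|F\|_m\ \text{ for }F\in\BB .
\]

By (\ref{pieces}) there is a sequence $b$, independent of $j$ and $z$, such that the norm of $(F_j)^{j,z}$ in $X_b(A_{j,z})$ is at most $p_j(F)$ for all $F\in\II$. Let $\ell_{j,z,\nu}$ and $a_{j,z,\nu}$ be given by proposition \ref{atoms} for this space. The Hahn--Banach theorem extends $F\mapsto\ell_{j,z,\nu}((F_j)^{j,z})$ from $\II$ to a linear functional $\Lambda_{j,z,\nu}$ on $\BB$ with $|\Lambda_{j,z,\nu}|\le\|\ell_{j,z,\nu}\|p_j$. We set
\[
S_jF(x)=F_j(x)-\sum_{z\in Z_j}\sum_\nu\Lambda_{j,z,\nu}(F)\,a_{j,z,\nu}(2^jx-z).
\]
For $F\in\II$ the double sum equals $F_j$ on $K$, by (ii) and (\ref{pieces}). For each $x$ only boundedly many $z$ contribute, so (i) gives $\|S_jF-F_j\|_{n,2^{-j}}\le C_np_j(F)$ for all $F\in\BB$.
\end{proof}

\begin{proof}[Proof of {\rm (d)$\Rightarrow$(a)} in theorem \ref{equiv}]
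For $F\in\BB$ let $u_j=S_jF-S_{j-1}F$, where $S_{-1}=0$. The restriction $u_j|_K$ depends only on $F|_K$, and lemma \ref{smooth} and (\ref{omega}) give
\begin{equation}\label{uj}
\|u_j\|_{n,2^{-j}}\le C_nC_m2^{-jm}\|F\|_m\quad\text{for all }j,m,n\in\N_0 .
\end{equation}
Hence there is a new sequence $b$ such that the norm of $u_j^{j,z}$ in $X_b(A_{j,z})$ is at most $C_m2^{-jm}\|F\|_m$ for every $m$. With the functionals and atoms of proposition \ref{atoms} for these spaces we define
\[
v_j(x)=\sum_{z\in Z_j}\sum_\nu\ell_{j,z,\nu}(u_j^{j,z})\,a_{j,z,\nu}(2^jx-z)\quad\text{and}\quad E(F|_K)=\sum_{j=0}^\infty v_j .
\]
The function $v_j$ depends linearly on $F|_K$, coincides with $u_j$ on $K$, and vanishes where $\dist(\cdot,K)>6\cdot2^{-j}$. It also satisfies (\ref{uj}), with other constants. Taking $m=n+1$ there, we see that the series converges in $\BB$. On $K$ its sum is $\lim_jS_jF=F$.

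Now fix $m$ and assume $\|F\|_m\le1$. The constants below depend only on $m$ and $K$. We first show
\begin{equation}\label{partial}
\Big|\sum_{j\le J}\partial^\alpha v_j(x)\Big|\le C\quad\text{for }x\in K,\ J\in\N_0,\ |\alpha|=m .
\end{equation}
Let $\pi_j$ and $\eps_j$ be given by lemma \ref{proj} for $A=K-x$. The functions
\[
y\mapsto2^{jm}u_j(x+2^{-j}y)\quad\text{and}\quad y\mapsto 2^{jm}v_j(x+2^{-j}y)
\]
are uniformly bounded in $\|\cdot\|_{m+1}$ and agree on $2^j(K-x)$. Let $P_j$ and $Q_j$ be their Taylor polynomials of degree $m$ at $0$. From (\ref{taylor}) and (A2) we get $\|(1-\pi_j)(Q_j-P_j)\|\le C\eps_j$. Since $2^j(K-x)=A_{j,z}-(2^jx-z)$, property (iii) of the atoms gives $\|\pi_jQ_j\|\le C\eps_j$. Thus $\|Q_j-(1-\pi_j)P_j\|\le C\eps_j$. We apply $H_m$ and use (A3). Because of $H_mP_j=H_mT^m_xu_j$ and $H_mQ_j=H_mT_x^mv_j$, the result is
\[
\|H_mT^m_xv_j-(1-\pi_j)(R_j-R_{j-1})\|\le C\eps_j,\quad\text{where }R_j=H_mT^m_xS_jF .
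\]
Lemma \ref{smooth} shows $\|S_jF\|_m\le C$ and hence $\|R_j\|\le C$. Now (\ref{partial}) follows from lemma \ref{proj} and
\[
\sum_{j\le J}(1-\pi_j)(R_j-R_{j-1})=(1-\pi_J)R_J+\sum_{j<J}(\pi_{j+1}-\pi_j)R_j .
\]

If $y\notin K$, let $x\in K$ be a nearest point. Only those $v_j$ with $|y-x|\le6\cdot2^{-j}$ can be non-zero near $y$. For $|\alpha|=m$ we have $|\partial^\alpha v_j(y)-\partial^\alpha v_j(x)|\le C2^j|y-x|$, and the sum of these bounds over such $j$ is at most $12C$. Together with (\ref{partial}) this bounds the derivatives of order $m$ of $E(F|_K)$ on all of $\R^d$. As $m$ was arbitrary, (\ref{noloss}) holds for all $F\in\BB$.

Cutting $F$ off near $K$ we get $\|E(F|_K)\|_0\le C_0\|F\|_K$, so that $E$ extends by continuity to $\CC(K)$. Every element of $\CC^m(K)$ is the restriction of a compactly supported $\CC^m$-function, and mollifying that function yields (\ref{noloss}) in general.
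\end{proof}

\section{Construction of the atoms}

Property (iii) in proposition \ref{atoms} has to hold at all points of $A$ and for all orders at once. The reason why Gaussians can achieve this is the pair of identities
\begin{equation}\label{gauss}
e^{\lambda|y|^2}e^{-\lambda|y-z|^2}=e^{-\lambda|z|^2}e^{2\lambda z\cdot y}\quad\text{and}\quad
\langle Q,T_0^m(y\mapsto e^{z\cdot y})\rangle=Q(z)\ \text{ for }Q\in\P_m .
\end{equation}
Up to the factor $e^{\lambda|y|^2}$, a Gaussian centered on $A$ is thus orthogonal to all homogeneous equations of $A$, wherever we put the origin. This mechanism is known from the least interpolation of de Boor and Ron \cite{dBR} and its relation to Gaussian interpolation \cite{Sc}. We remove the disturbing factor by a cancellation of moments in $\lambda$, in the spirit of Seeley \cite{Se}.

For a signed measure $\mu$ on $[1,\infty)\times\R^d$ and $k\in\N_0$ we write
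\[
w_k^\mu(y)=\int\lambda^ke^{-\lambda|y-z|^2}\,d\mu(\lambda,z).
\]
Throughout this section $A$ satisfies (SE) with constants $(c_n)$. All constants may depend on $d$, $(b_n)$, and $(c_n)$, but not on $A$ or $f$.

\begin{pr}\label{measures}
Let $f:A\to\R$ satisfy $|f|^A_{n,1}\le b_n$ for all $n\in\N$. There is a signed measure $\mu$ on $[1,\infty)\times(A\cap B_7)$ with $\int\lambda^k\,d|\mu|\le C_k$ for all $k\in\N_0$ such that, on $A\cap B_6$,
\[
w^\mu_0=f\quad\text{and}\quad w^\mu_k=0\ \text{ for all }k\ge1 .
\]
\end{pr}

We postpone the proof and first deduce proposition \ref{atoms}, beginning with a non-linear version of it.

\begin{lem}\label{normal}
Let $\varrho\in\{1,3\}$, and let $f$ be as in proposition \ref{measures} and vanish outside $B_\varrho$. Then $f$ has an extension $a\in\DD(B_{\varrho+2})$ such that, for all $m\in\N_0$, we have $\|a\|_m\le C_m$ and $\|\pi T_x^ma\|\le C_m\eps$ whenever $x\in A$ and $\pi$ is $\eps$-adapted to $A-x$.
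\end{lem}

\begin{proof}
The functions $w_k=w_k^\mu$ from proposition \ref{measures} are smooth and satisfy $\|w_k\|_m\le C_{k,m}$. Fix $\chi\in\DD(B_{\varrho+2})$ which equals $1$ near $B_{\varrho+1}$. Then $a=\chi w_0$ extends $f$, and only the last estimate needs a proof. We may assume $|x|\le\varrho+2\le5$.

For $0\le l\le m$ let $U_l\in\P_m$ be the Taylor polynomial at $0$ of
\begin{equation}\label{Ul}
y\mapsto\sum_{k=0}^m\frac{|y|^{2k}}{k!}\,w_{l+k}(x+y).
\end{equation}
Since $\sum_{k\le m}\lambda^k|y|^{2k}/k!$ and $e^{\lambda|y|^2}$ have the same Taylor polynomial of degree $m$, the identities (\ref{gauss}) give
\[
\langle Q,U_l\rangle=\sum_{k=0}^m\int\lambda^l(2\lambda)^ke^{-\lambda|z-x|^2}(H_kQ)(z-x)\,d\mu(\lambda,z)\quad\text{for }Q\in\P_m.
\]
If $Q=\pi Q$, then $H_kQ=\pi H_kQ+(H_k\pi-\pi H_k)Q$. So (A1) and (A3) imply $|H_kQ(z-x)|\le C\eps\|Q\|$ for $z\in A\cap B_7$, and therefore $\|\pi U_l\|\le C\eps$.

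For $l\ge1$ the function (\ref{Ul}) vanishes on $(A-x)\cap B_1$. By (\ref{taylor}) and (A2) we then also have $\|U_l-\pi U_l\|\le C\eps$ and thus $\|U_l\|\le C\eps$. The binomial theorem shows
\[
T^m_xw_0=T^m_0\Big(\sum_{l=0}^m\frac{(-1)^l|y|^{2l}}{l!}\,U_l\Big).
\]
Hence $\|T_x^mw_0-U_0\|\le C\eps$ and $\|\pi T_x^mw_0\|\le C\eps$. This is the assertion if $|x|\le\varrho+1$. If $|x|>\varrho+1$, the function (\ref{Ul}) vanishes on $(A-x)\cap B_1$ for $l=0$ as well. Then even $\|T_x^mw_0\|\le C\eps$, and Leibniz's rule gives $\|T^m_xa\|\le C\eps$.
\end{proof}

\begin{proof}[Proof of proposition \ref{atoms}]
Let $(e_\nu)_{\nu\in\N}$ be the real trigonometric orthonormal basis of $L^2([-4,4]^d)$, ordered by increasing frequency. By lemma \ref{normal} with $\varrho=1$, each $f$ in the unit ball of $X_b(A)$ has an extension in a bounded subset of $\DD(B_3)$ which does not depend on $A$. The Fourier coefficients of all elements of this subset are dominated by one rapidly decreasing positive sequence $(\alpha_\nu)$.

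Consider the Hilbert space of all $g=\sum g_\nu e_\nu$ for which the sequence $(g_\nu/(\nu\alpha_\nu))_\nu$ is square summable. Point evaluations are continuous on it. For $f\in X_b(A)$ let $g(f)$ be its element of minimal norm which equals $f$ on $A\cap B_3$. The map $f\mapsto g(f)$ is linear, and its norm is at most $(\sum\nu^{-2})^{1/2}\le2$. The functionals $\ell_\nu(f)=g(f)_\nu/(4\nu^3\alpha_\nu)$ thus satisfy $\|\ell_\nu\|\le1/(2\nu^2)$.

Fix $\chi\in\DD(B_3)$ with $\chi=1$ on $B_1$. The functions $f_\nu=4\nu^3\alpha_\nu\chi e_\nu$ form a bounded subset of $\DD(B_3)$ independent of $A$, and $f=\chi g(f)=\sum_\nu\ell_\nu(f)f_\nu$ on $A$. We obtain $a_\nu$ by applying lemma \ref{normal} to $f_\nu|_A$, with $\varrho=3$ and with $\sup_\nu\|f_\nu\|_n$ in place of $b_n$.
\end{proof}

The measure in proposition \ref{measures} comes from an iteration of Nash--Moser type, of which the next lemma is one step. We write $f_0=f$ and $f_k=0$ for $k\ge1$.

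\begin{lem}\label{step}
For each integer $N>6(d+2)$ there is $\sigma_N\in(0,1/4]$ with the following property. Let $f$ be as in proposition \ref{measures}, $0<s\le\sigma_N$, $t=s^{3/2}$, and $6\le R\le7$. Let $\mu$ be a measure on $[1,s^{-2}]\times(A\cap B_7)$ of total variation at most $1$ with
\begin{equation}\label{state}
t^{2k}|f_k-w_k^\mu|\le s^N\quad\text{on $A\cap B_R$ for }0\le k<N .
\end{equation}
Then there is a measure $\mu'$ on $[1,t^{-2}]\times(A\cap B_7)$ of total variation at most $s^{N/4}$ with
\[
t^{2k}|f_k-w_k^{\mu+\mu'}|\le t^{N+1}\quad\text{on $A\cap B_{R-s}$ for }0\le k\le N .
\]
\end{lem}

\begin{proof}
The constants $C$ may depend on $N$ but not on $s$. Note that (\ref{state}) also holds for $k=N$, because $t^{2N}s^{-2N}=s^N$. Put $n=4N$ and extend $f$ to a function in $W^n$, again called $f_0$, with $\|f_0\|_n\le2b_n$. Take $\chi\in\DD(B_R)$ with $0\le\chi\le1$, $\chi=1$ on $B_{R-s}$, and $\|\chi\|_{n,s}\le C$. The functions
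\[
g_k=t^{2k}\chi\,(f_k-w_k^\mu),\quad0\le k\le N,
\]
satisfy $\|g_k\|_A\le s^N$ and $\|g_k\|_{n,s}\le C$. With $r=s^{5/4}$ we have $(r/s)^n=(t/r)^n=s^N$. By (SE) there are $G_k\in W^n$ with $G_k=g_k$ on $A$ and $\|G_k\|_{n,r}\le Cs^N$. After multiplication with a fixed cut-off function they are supported in $B_8$. From (\ref{JB}) and $N\ge6$ we get
\begin{equation}\label{err}
\|G_k-\psi_t*G_k\|_0\le Cs^{2N}\le Ct^{N+2}.
\end{equation}

Let $\theta_i=1/(i+1)$ and $\lambda_i=\theta_it^{-2}$ for $0\le i\le N$. For small $s$ we have $\lambda_i\in[1,t^{-2}]$. The Vandermonde system
\[
\sum_{i=0}^N\theta_i^kh_i=\psi_t*G_k,\quad0\le k\le N,
\]
has solutions $h_i$ with $\|h_i\|_{L^2}\le Cs^N$ whose Fourier transforms are supported in $B_{1/t}$. Let $\HH_\lambda$ be the Hilbert space with the norm given by
\[
\|h\|^2_{\HH_\lambda}=(2\pi)^{-d}(\lambda/\pi)^{d/2}\int|\hat h(\xi)|^2e^{|\xi|^2/4\lambda}\,d\xi .
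\]
The Gaussian $\Phi_z=e^{-\lambda|\cdot-z|^2}$ is a unit vector in $\HH_\lambda$ which represents the evaluation at $z$. For $\lambda=\lambda_i$ we have $\|h_i\|^2_{\HH_\lambda}\le Ct^{-d}s^{2N}$.

We approximate $h_i$ greedily with accuracy $\eta=t^{N+2}$. If $h\in\HH_\lambda$ and $\pm h(z)>\eta$ for some $z\in A\cap B_7$, then
\[
\|h\mp\eta\Phi_z\|^2_{\HH_\lambda}=\|h\|^2_{\HH_\lambda}-2\eta|h(z)|+\eta^2\le\|h\|_{\HH_\lambda}^2-\eta^2 .
\]
Starting from $h_i$, this can be repeated at most $\|h_i\|^2_{\HH_\lambda}/\eta^2$ times. We arrive at a finitely supported measure $\tau_i$ on $A\cap B_7$ with
\[
\Big|h_i(y)-\int e^{-\lambda_i|y-z|^2}d\tau_i(z)\Big|\le\eta\quad\text{for }y\in A\cap B_7 ,
\]
whose total variation is at most $Ct^{-d}s^{2N}/\eta=Cs^{N/2-3(d+2)/2}$.

Let $\mu'$ be the sum of the measures $\tau_i$, placed on $\{\lambda_i\}\times(A\cap B_7)$. Since $N/2-3(d+2)/2>N/4$, its total variation is at most $s^{N/4}$ for small $s$. Moreover, $t^{2k}w_k^{\mu'}$ differs on $A\cap B_7$ from $\sum_i\theta_i^kh_i$ by at most $(N+1)\eta$. By (\ref{err}) it differs there from $g_k$ by at most $Ct^{N+2}$, which is less than $t^{N+1}$ for small $s$.
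\end{proof}

\begin{proof}[Proof of proposition \ref{measures}]
Let $N_0=6d+13$, $s_0=\sigma_{N_0}$, and $s_{i+1}=s_i^{3/2}$, so that $\sum_is_i\le1/2$. We put $N_{i+1}=N_i+1$ if $s_{i+1}\le\sigma_{N_i+1}$, and $N_{i+1}=N_i$ otherwise. Then $s_i\le\sigma_{N_i}$ for all $i$, and $N_i\to\infty$. Multiplying $f$ by $\min\{1,s_0^{N_0}/b_1\}$, we may assume $\|f\|_A\le s_0^{N_0}$.

The hypothesis of lemma \ref{step} then holds for $N_0$, $s_0$, $R_0=7$, and $\mu_0=0$. If it holds for $N_i$, $s_i$, $R_i$, and $\mu_i$, the lemma provides $\mu_i'$ such that it holds for $N_{i+1}$, $s_{i+1}$, $R_{i+1}=R_i-s_i$, and $\mu_{i+1}=\mu_i+\mu_i'$. Here $\sum_is_i\le1/2$ keeps the radii above $6$ and the total variations below $1$. The measure $\mu=\sum_i\mu_i'$ satisfies
\[
\int\lambda^k\,d|\mu|\le\sum_is_i^{N_i/4-3k}=C_k<\infty .
\]
For fixed $k$ and large $i$ we have $|f_k-w_k^{\mu_i}|\le s_i^{N_i-3k}$ on $A\cap B_6$, and this tends to $0$.
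\end{proof}

\section{Blow-ups and simultaneous extension}

We have already seen that (b) implies (c), so two implications remain.

\begin{proof}[Proof of {\rm (a)$\Rightarrow$(b)} in theorem \ref{equiv}]
The limits of sequences $g_j$ with $g_j|_{K_j}=0$ form a closed subset of the metrizable space $\CC^\infty(\R^d)$. We may therefore assume that $g$ has compact support. Then $\|g\|_{K_j}\to0$. Let $f_j(x)=g((x-x_j)/r_j)$ for $x\in K$ and $G_j(y)=E(f_j)(x_j+r_jy)$. By (\ref{noloss}) and Tietze's theorem, $\|G_j\|_0\le C_0\|g\|_{K_j}\to0$. For $|\alpha|=m$ the powers of $r_j$ cancel, and (\ref{noloss}) gives $\|\partial^\alpha G_j\|_0\le C_m\|g\|_m$. The Landau--Kolmogorov inequalities now show $\|G_j\|_m\to0$ for every $m$, and $g_j=g-G_j$ vanishes on $K_j$.
\end{proof}

For the rest of the section $K$ satisfies (c) and $n\in\N$ is fixed. Constants depend only on $K$ and $n$. For $P\in\P_{n-1}$, $x\in K$, and $r>0$ we put
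\begin{align*}
[P]_{x,r}&=r^{-n}\|P(x+r\,\cdot)\|,\\
q_{x,r}(P)&=\inf\{c\ge0:|P(y)|\le c(r+|y-x|)^n\text{ for all }y\in K\},
\end{align*}
and we also allow $r=0$ in the second definition. Clearly, $q_{x,r}$ decreases in $r$, and
\begin{equation}\label{scale}
(r/s)^n[P]_{x,r}\le[P]_{x,s}\le(r/s)[P]_{x,r}\quad\text{for }r\le s .
\end{equation}
The norms $[\cdot]_{x,r}$ and $[\cdot]_{x',r}$ are uniformly equivalent as long as $|x-x'|/r$ stays bounded.

Our substitute for the local Markov inequality is the same kind of estimate modulo polynomials which vanish on $K$ to order $n$ at $x$.

\begin{pr}\label{markov}
For all $x\in K$, $0<r\le1$, and $P\in\P_{n-1}$ there is $Q\in\P_{n-1}$ with
\[
[P-Q]_{x,r}+q_{x,0}(Q)\le C\big(q_{x,r}(P)+[P]_{x,1}\big).
\]
\end{pr}

Let us first see how this gives (SE). We use the following theorem of Fefferman \cite{Fe1}; another proof is in \cite{CFIK}.

\begin{finite}
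There are $k$ and $C$, depending only on $n$ and $d$, with the following property. Let $L\subseteq\R^d$ and $f:L\to\R$. Suppose that for each $S\subseteq L$ with at most $k$ points there are $P_x\in\P_{n-1}$, $x\in S$, with
\[
P_x(x)=f(x),\quad|\partial^\alpha P_x(x)|\le M,\quad|\partial^\alpha(P_x-P_{x'})(x')|\le M|x-x'|^{n-|\alpha|}
\]
for all $x,x'\in S$ and $|\alpha|<n$. Then $f$ has an extension $G\in W^n$ with $\|G\|_n\le CM$.
\end{finite}

\begin{proof}[Proof of {\rm (c)$\Rightarrow$(d)} in theorem \ref{equiv}]
Let $0<r\le1$ and $F\in W^n$ with $\|F\|_K\le r^n$ and $\|F\|_n\le1$. By homogeneity it suffices to show $|F|^K_{n,r}\le Cr^n$. For $x\in K$ we set
\[
\Gamma(x,M)=\{P\in\P_{n-1}:[P]_{x,r}\le M,\ |F(y)-P(y)|\le M|y-x|^n\text{ for }y\in K\}.
\]
The Taylor polynomial $P$ of $F$ of degree $n-1$ around $x$ satisfies $q_{x,r}(P)+[P]_{x,1}\le C$. With $Q$ from proposition \ref{markov}, the polynomial $R_x=P-Q$ belongs to $\Gamma(x,M_0)$ for some constant $M_0$.

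We claim that for $x,x'\in K$ with $s=|x-x'|>0$, $M\ge M_0$, and $P\in\Gamma(x,M)$ there is $P'\in\Gamma(x',CM)$ with $[P-P']_{x',s}\le CM$. If $s\ge r$, we can take $P'=R_{x'}$ because of (\ref{scale}). If $s<r$, then
\[
q_{x',s}(P-R_{x'})\le2M\quad\text{and}\quad[P-R_{x'}]_{x',1}\le[P-R_{x'}]_{x',r}\le CM .
\]
Proposition \ref{markov} yields $Q$ with $[P-R_{x'}-Q]_{x',s}+q_{x',0}(Q)\le CM$. Then $P'=R_{x'}+Q$ is as required, since $[P']_{x',r}\le[P]_{x',r}+[P-P']_{x',s}\le CM$.

Let $S\subseteq K$ have at most $k$ points, and take a spanning tree of $S$ of minimal total length. Starting with $R_x$ at one vertex and applying the claim along the edges, we find $P_x\in\Gamma(x,C)$, $x\in S$, such that
\begin{equation}\label{compat}
[P_x-P_{x'}]_{x',|x-x'|}\le C
\end{equation}
for adjacent vertices. By minimality, the path joining any two points $x\ne x'$ of $S$ consists of edges of length at most $|x-x'|$. Summing along this path and using (\ref{scale}), we get (\ref{compat}) for all such pairs, with a larger constant. Thus $P_x(x)=F(x)$,
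\[
|\partial^\alpha P_x(x)|\le Cr^{n-|\alpha|},\quad\text{and}\quad|\partial^\alpha(P_x-P_{x'})(x')|\le C|x-x'|^{n-|\alpha|}.
\]
The finiteness principle, applied to $y\mapsto r^{-n}F(ry)$ on $r^{-1}K$, now gives $|F|^K_{n,r}\le Cr^n$.
\end{proof}

It remains to prove proposition \ref{markov}. Compactness alone gives the following weaker statement.

\begin{lem}\label{soft}
There is $\eta\in(0,1/2]$ such that for all $x\in K$, $0<r\le\eta$, and $P\in\P_{n-1}$ with $[P]_{x,r}=1$ and $q_{x,r}(P)\le\eta$ there is $Q\in\P_{n-1}$ with $[P-Q]_{x,r}+q_{x,0}(Q)\le1/4$.
\end{lem}

\begin{proof}
Otherwise we obtain, after rescaling, sets $K_j=r_j^{-1}(K-x_j)$ with $r_j\to0$ and $P_j\in\P_{n-1}$ with $\|P_j\|=1$ and $|P_j(y)|\le(1+|y|)^n/j$ on $K_j$, such that
\[
\|P_j-Q\|+q_{K_j}(Q)>1/4\quad\text{for all }Q\in\P_{n-1}.
\]
Here $q_{K_j}$ is the seminorm of section 3 for $m=n-1$. By the Arzel\`a--Ascoli theorem we may assume $K_j\to A$, and also $P_j\to P$. Then $P$ vanishes on $A$. Condition (c) for $n+1$ gives, along a subsequence, $\tilde Q_j\in\P_n$ with $\tilde Q_j\to P$ and $|\tilde Q_j(y)|\le C|y|^{n+1}$ on $K_j$. Since $H_n\tilde Q_j\to0$, the polynomials $Q_j=\tilde Q_j-H_n\tilde Q_j\in\P_{n-1}$ tend to $P$ as well.

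Fix $\theta\in(0,1)$ and let $y\in K_j$. If $|y|\le\theta$, then $|Q_j(y)|\le(C\theta+o(1))|y|^n$. If $|y|\ge1/\theta$, then $|Q_j(y)|\le C\theta|y|^n$ because the degree is less than $n$. On the remaining part of $K_j$ the supremum of $|Q_j|$ tends to $0$, because $P$ vanishes on $A$. Hence $\|P_j-Q_j\|+q_{K_j}(Q_j)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition \ref{markov}]
We fix $x$ and omit it from the notation. Let $D(r)$ be the largest dimension of a subspace of $\P_{n-1}$ on which $q_0\le[\cdot]_r$. By (\ref{scale}), $D$ is decreasing. We claim that, if $r\le s\le1$ and either $r\ge\eta s/2$ or $D(r)=D(s)$, then for each $P$ there is $Q$ with
\begin{equation}\label{pair}
[P-Q]_r+q_0(Q)\le C(q_r(P)+[P]_s).
\end{equation}
For $r\ge\eta s/2$ we take $Q=0$. So let $r<\eta s/2$ and $D(r)=D(s)$, and let $V$ be a subspace realizing $D(s)$. On $V$ we have $q_0\le[\cdot]_s\le\frac14[\cdot]_r$. Every $R$ orthogonal to $V$ with respect to the Euclidean norm $[\cdot]_r$ satisfies
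\begin{equation}\label{lower}
\eta[R]_r\le q_r(R).
\end{equation}
Indeed, if $[R]_r=1$ and $q_r(R)<\eta$, lemma \ref{soft} provides $R'$ with $[R-R']_r+q_0(R')\le1/4$. For $v\in V$, $t\in\R$, and $M=\max\{[v]_r,|t|\}$ we then have
\[
q_0(v+tR')\le M/2\quad\text{and}\quad[v+tR']_r\ge3M/4 .
\]
This shows $D(r)>\dim V$, which is impossible.

Now write $P=Q+R$ with $Q\in V$ and $R$ orthogonal to $V$. By (\ref{scale}) and (\ref{lower}),
\[
q_0(Q)\le[Q]_s\le[P]_s+\tfrac\eta2[R]_r\quad\text{and}\quad\eta[R]_r\le q_r(P)+q_0(Q).
\]
These two inequalities imply (\ref{pair}).

Finally, let $r\in(0,1]$ be arbitrary. Since $D$ is monotone with values in $\{0,\ldots,\dim\P_{n-1}\}$, there are $1=s_0\ge s_1\ge\cdots\ge s_L=r$ with $L\le2\dim\P_{n-1}+2$ such that $s_{i+1}\ge s_i/2$ or $D(s_{i+1})=D(s_i)$ for each $i$. Put $P_0=P$ and $P_{i+1}=P_i-Q_i$, where $Q_i$ is given by (\ref{pair}) for $P_i$ and the pair $s_{i+1}\le s_i$. Because of $q_{s_{i+1}}\le q_r\le q_0$, the numbers $M_i=q_r(P_i)+[P_i]_{s_i}$ satisfy $M_{i+1}+q_0(Q_i)\le CM_i$. Hence $Q=\sum_iQ_i$ has the required property.
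\end{proof}

This completes the proof of theorem \ref{equiv} and of the main theorem.

\section{Proofs of the corollaries}

\begin{proof}[Proof of corollary \ref{line}]
Assume that $\varrho$ exists, and let $P\ne0$ vanish on $A$ for some blow-up $K_j\to A$. Then $A$ is finite, so $A\cap B_\theta=\{0\}$ for some $\theta\in(0,1)$. The diameter of $K_j\cap B_\theta$ tends to $0$, and therefore $K_j\cap B_\theta=\{0\}$ for large $j$. Thus (c) holds with $P_j=P$.

If there is no such $\varrho$, we find $x_j\in K$ and $s_j\le1$ with $\diam(K\cap B(x_j,s_j))=\varrho_js_j$ and $0<\varrho_j\to0$. For $r_j=\sqrt{\varrho_j}\,s_j$ we get $K_j\to\{0\}$, and $K_j$ contains points $y_j\ne0$ with $y_j\to0$. A polynomial $P_j\in\P_1$ with $|P_j(y)|\le C|y|^2$ on $K_j$ has slope at most $C|y_j|$ in modulus. So (c) fails for $P(y)=y$ and $n=2$.
\end{proof}

For the other two corollaries we localize the criterion. Call a closed set $L$ {\em stable at} $x\in L$ if the following holds: whenever $L_j=r_j^{-1}(L-x_j)\to A$ is a blow-up with $x_j\to x$ and $P$ is a polynomial vanishing on $A$, there are an open neighbourhood $U$ of $0$ and, along a subsequence, $g_j\in\CC^\infty(U)$ vanishing on $L_j\cap U$ with $g_j\to P$ in $\CC^\infty(U)$. By theorem \ref{equiv} and the remark following it, a compact set has an extension operator without loss of derivatives if and only if it is stable at all its points.

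Stability at $x$ depends only on the germ of $L$ at $x$. It is invariant under a local diffeomorphism $\Psi$, because the maps $y\mapsto r_j^{-1}(\Psi(x_j+r_jy)-\Psi(x_j))$ and their inverses converge, locally uniformly with all derivatives, to $\Psi'(x)$ and its inverse. It also passes from $L$ to $L\times I$ for a non-degenerate closed interval $I$. Indeed, the blow-ups of the product have limits $A\times I'$ with an unbounded interval $I'$, and $\sum_kP_k(y)t^k$ vanishes there only if all $P_k$ vanish on $A$.

\begin{proof}[Proof of corollary \ref{cones}]
We first show that a closed set $L$ with $tL=L$ for all $t>0$ is stable at $0$ if it is stable at all other points. Here $L_j=L-x_j/r_j$. If $x_j/r_j\to z$ along a subsequence, then $A=L-z$, and we take $g_j(y)=P(y+x_j/r_j-z)$. Otherwise $r_j/|x_j|\to0$, and $L_j$ is also the blow-up with centers $x_j/|x_j|$ and radii $r_j/|x_j|$. A subsequence of these centers converges to a point of $L\setminus\{0\}$, where $L$ is stable.

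The first assertion follows, since $(x,t)\mapsto(tx,t)$ is a diffeomorphism for $t>0$. For the second we show by induction on $d$ that finite unions of closed convex polyhedra in $\R^d$ are stable everywhere, the case $d=0$ being trivial. Near each of its points such a set is a translate of a cone $L$ of the same type. Near a point $z\neq0$ this cone is diffeomorphic to the product of an interval and the section of $L$ with the hyperplane $z+z^\perp$, to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of corollary \ref{nodal}]
We check that the zero set $K$ is stable at $x\in K$. After a local diffeomorphism we may assume that $X=\R^p\times\{0\}$ near $x$ and that the principal part of the equation at $x$ is the Laplacian. By Aronszajn's unique continuation theorem \cite{Ar}, $u$ does not vanish to infinite order, so a derivative of some order $k$ is non-zero at $x$. For a blow-up $K_j\to A$ with $x_j\to x$ we put
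\[
M_j=\max_{|\alpha|\le k}r_j^{|\alpha|}|\partial^\alpha u(x_j)|\quad\text{and}\quad u_j(y)=u(x_j+r_jy)/M_j,\quad y\in\R^p.
\]
Since $M_j\ge cr_j^k$ for some $c>0$ and large $j$, the derivatives of $u_j$ of order greater than $k$ tend to $0$ locally uniformly. A subsequence therefore converges, locally uniformly with all derivatives, to a polynomial $h\ne0$. Passing to the limit in the equation shows that $h$ is harmonic. It thus takes both signs near each of its zeros, and so each of them is a limit of zeros of $u_j$. Hence $\{h=0\}\times\{0\}\subseteq A$.

We recall the observation of Brelot and Choquet \cite{BC} that $h$ has no non-constant factor $Q\ge0$. If $h=QR$, the homogeneous parts of highest degree would satisfy $h_0=Q_0R_0$, and the integral of $h_0R_0=Q_0R_0^2$ over the unit sphere would be positive. But the harmonic polynomial $h_0$ is orthogonal there to all polynomials of lower degree. Consequently $h$ is square-free, and all its irreducible factors change sign. An irreducible real polynomial which changes sign divides every polynomial vanishing on its zero set \cite[Theorem 4.5.1]{BCR}. So every polynomial $P$ vanishing on $A$ has the form $P=hQ+\sum_{i>p}y_iQ_i$ with polynomials $Q$ and $Q_i$. The functions
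\[
g_j(y)=u_j(y_1,\ldots,y_p)\,Q(y)+\sum_{i>p}y_iQ_i(y)
\]
vanish on $K_j\cap B_1$ for large $j$ and converge to $P$ with all derivatives on $B_1$.
\end{proof}

\end{document}
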